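\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{props}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{theoremmain}{Theorem 4.3}
\newtheorem*{theoremtwo}{Theorem 3.1}
\numberwithin{equation}{section}

\newcommand{\St}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Trivial twisted sums and groups of operators]{Trivial twisted sums induced by complex interpolation and groups of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

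\begin{abstract}
We determine, up to a countable set of parameters, which complex interpolation scales induce trivial twisted sums. For an arbitrary Banach couple and all but countably many $\theta$, the extension $dX_\theta$ is trivial if and only if, near $\theta$, the scale is the scale of powers of an operator whose imaginary powers form a strongly continuous group. The main step is a rigidity theorem: triviality at just two parameters, close enough in terms of the splitting constants, forces this structure between them, and in particular makes the corresponding spaces isomorphic. No lattice structure, basis, reflexivity or separability is assumed.
\end{abstract}

\maketitle

\section{Introduction}

An exact sequence of Banach spaces and bounded operators
\[
0\longrightarrow Y\longrightarrow X\longrightarrow Z\longrightarrow 0
\]
is called a twisted sum of $Y$ and $Z$, or an extension of $Y$ when $Y=Z$. It is trivial when the copy of $Y$ is complemented in $X$. Nontrivial extensions of Hilbert space were found by Enflo, Lindenstrauss and Pisier \cite{ELP} and by Kalton and Peck \cite{KP}. The second example is an instance of a construction of Rochberg and Weiss \cite{RW}, which attaches an extension $dX_\theta$ to each space $X_\theta$ of a complex interpolation scale.

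When is $dX_\theta$ trivial? For superreflexive K\"othe function spaces the answer is known. Kalton \cite{K} proved that the associated derivation is bounded only when $X_0=X_1$. Castillo, Corr\^ea, Ferenczi and Gonz\'alez \cite{CCFG} proved that $dX_\theta$ is trivial exactly when $X_1$ is a weighted version of $X_0$; they also described the couples with exactly linear derivation within certain classes of spaces with a basis or a symmetric structure. Sufficient conditions for nontriviality were given in \cite{CFG}, under unconditionality assumptions, and by Corr\^ea \cite{C}, in terms of type and cotype. The problem of describing, for general Banach spaces, the scales that induce trivial twisted sums is recorded as open in the introduction of \cite{C}.

A weight makes no sense on a general Banach space, but it has a natural substitute. Let $V$ be a $C_0$-group on $X_\theta$, and let $\D$ be the dense subspace of vectors whose orbits extend to entire functions. For $x\in\D$ denote the extension by $z\mapsto A^{-z}x$, normalized by $A^{-it}x=V(t)x$. The maps $A^z$ form a group of bijections of $\D$. They are the powers of the analytic generator of Cior\u{a}nescu and Zsid\'o \cite{CZ}.

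\begin{definition}\label{def:gen}
The group $V$ \emph{generates the scale} on an open interval $I$, $\theta\in I\subset(0,1)$, if for each $s\in I$ the space $\D$ is a dense subspace of $X_s$ and
\[
C(s)^{-1}\|A^{s-\theta}x\|_\theta\le\|x\|_s\le C(s)\|A^{s-\theta}x\|_\theta\qquad(x\in\D),
\]
with $C(s)$ locally bounded on $I$.
\end{definition}

The spaces $X_s$, $s\in I$, are then mutually isomorphic. Weighted scales and Bessel potential scales are of this kind, and the notion is a version, up to equivalent norms, of Rochberg's flat families \cite{R} (see also \cite{CCFG}). It is easy to see that such scales induce trivial extensions. We prove that there are essentially no others. Below, $M(\theta)$ is a constant, defined in Section \ref{sec:1.3}, which is finite exactly when $dX_\theta$ is trivial.

\begin{theoremmain}
Let $(X_0,X_1)$ be any Banach couple. Let $\mathcal T$ be the set of $\theta\in(0,1)$ for which $dX_\theta$ is trivial, and let $\mathcal O$ be the union of the open intervals on which the scale is generated by a group.

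\textit{a)} $\mathcal O\subset\mathcal T$, and $\mathcal T\setminus\mathcal O$ is at most countable.

\textit{b)} On each component of $\mathcal O$ the scale is generated by a single group.

\textit{c)} The scale is generated by a group on an open interval $I$ if and only if $M$ is locally bounded on $I$.
\end{theoremmain}

Thus uncountably many trivial extensions already force an interval of trivial extensions and of isomorphic spaces. In particular, not only type and cotype but every isomorphic invariant can be used to detect nontriviality, at the price of a countable set of parameters.

There is an analogy with the theorem of Kodaira and Spencer \cite{KS} that a regular family of compact complex manifolds with vanishing infinitesimal deformations is locally trivial. Here, however, the spaces $X_\theta$ are a priori only close in the Kadets distance \cite{KO}, so there is no bundle to work in. Moreover, the hypothesis may hold only on a Cantor set, so it cannot be integrated along the real axis. Both difficulties are resolved by the following result.

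\begin{theoremtwo}
There is a universal constant $c>0$ with the following property. If $0<a<b<1$ and $(b-a)\max\{M(a),M(b)\}<c$, then the scale is generated by a group on $(a,b)$, and the spaces $X_s$, $a\le s\le b$, are mutually isomorphic with a universal constant.
\end{theoremtwo}

The paper is organized as follows. The rest of the Introduction contains the background on complex interpolation (1.1), on analytic sections (1.2) and on the induced extensions (1.3). In Section \ref{sec:2} we obtain a group on $X_\theta$ from the triviality of the single extension $dX_\theta$. In Section \ref{sec:3} we use the groups on $X_a$ and $X_b$ to pose a boundary value problem on the strip $a<\re z<b$. Solving it turns an approximately linear correspondence between $X_b$ and $X_a$ into a more nearly linear one, and iteration leads to Theorem 3.1. In Section \ref{sec:4} we glue the local generators and prove Theorem 4.3. Section \ref{sec:5} contains some applications.

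\subsection{Complex interpolation}
All spaces are complex. Let $(X_0,X_1)$ be a Banach couple and $\Delta=X_0\cap X_1$. Replacing $X_j$ by the closure of $\Delta$ in it changes neither the interpolation spaces nor the extensions, so we assume that $\Delta$ is dense in $X_0$ and $X_1$. Let $\St=\{0<\re z<1\}$, and let $X_z=X_{\re z}$ be Calder\'on's space, with norm $\|\cdot\|_z$. The space $\Delta$ is dense in each $X_z$. Our general reference is \cite{BL}.

Let $\G$ be the space of finite sums $F=\sum\varphi_jx_j$, with $\varphi_j\in H^\infty(\St)$ and $x_j\in\Delta$, normed by $\|F\|=\sup_{z\in\St}\|F(z)\|_z$. Let $\G'$ be the space of analytic functions $G:\St\to\Delta^*$ with $\|G\|=\sup_{z\in\St}\|G(z)\|_{X_z^*}<\infty$. Vertical translations are isometries of both spaces. We use two classical facts, valid for $z\in\St$ and $\eta>0$.
\begin{enumerate}
\item[(L1)] For $x\in\Delta$ there is $F\in\G$ with $F(z)=x$ and $\|F\|\le(1+\eta)\|x\|_z$ \cite[Lemma 2.5]{S}.
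\item[(L2)] For $\xi\in X_z^*$ there is $G\in\G'$ with $G(z)=\xi$ and $\|G\|\le(1+\eta)\|\xi\|$. This follows from Calder\'on's duality theorem \cite[Theorem 4.5.1]{BL}.
\end{enumerate}
By (L2), $\|x\|_z=\sup_{\|G\|\le1}|\la G(z),x\ra|$. All our estimates of norms are made in this way.

We write $\la G,f\ra$ for the function $z\mapsto\la G(z),f(z)\ra$. If $d(z)$ is the distance from $z$ to $\partial\St$, Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
|\la G,F\ra'(z)|\le\|G\|\|F\|/d(z)\qquad(F\in\G,\ G\in\G').
\end{equation}

\subsection{Sections and charts}
A \emph{section} on an open subset of $\St$ is a function $f$ such that $f(z)\in X_z$, the norm $\|f(z)\|_z$ is locally bounded, and $\la G,f\ra$ is analytic for each $G\in\G'$. Testing with constant functions $G\in(X_0+X_1)^*$ shows that sections are analytic in $X_0+X_1$. Locally uniform limits of sections are sections. Hence, by \cite[Lemma 4.2.3]{BL}, so are the functions in Calder\'on's space $\mathcal F$.

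\begin{lemma}\label{lem:ext}
Let $f(z)\in X_z$ be defined for $z$ in a set $S\subset\St$, and let $z_0\in\St\cap\overline S$. Suppose that, on the part of $S$ near $z_0$, the norm $\|f(z)\|_z$ is bounded and the functions $\la G,f\ra$, $\|G\|\le1$, are uniformly equicontinuous. Then there is a unique value $f(z_0)\in X_{z_0}$ that makes them continuous at $z_0$. For each $\eta>0$ there is $F\in\G$ with $\|f(z)-F(z)\|_z\le\eta$ for all $z\in S\cup\{z_0\}$ near $z_0$.
\end{lemma}

\begin{proof}
For $z_1\in S$ near $z_0$, (L1) gives $F\in\G$ with $\|F(z_1)-f(z_1)\|_{z_1}\le\eta/2$ and with $\|F\|$ bounded independently of $z_1$ and of $\eta\le1$. By \eqref{eq:cauchy} and equicontinuity, $\|f(z)-F(z)\|_z\le\eta$ for the points $z\in S$ in a disc about $z_1$ whose radius does not depend on $z_1$. We may choose $z_1$ so that this disc contains $z_0$. If $F$ and $\tilde F$ correspond to $\eta$ and $\tilde\eta$, then letting $z\to z_0$ in $\la G,F-\tilde F\ra$ gives $\|F(z_0)-\tilde F(z_0)\|_{z_0}\le\eta+\tilde\eta$. We define $f(z_0)$ as the limit of $F(z_0)$ when $\eta\to0$.
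\end{proof}

Two consequences for a section $f$ will be used.
\begin{enumerate}
\item[(S1)] The map $t\mapsto f(s+it)$ is continuous in $X_s$.
\item[(S2)] If $f(z_0)=0$, then $f(z)/(z-z_0)$ is a section. In particular $f'(z_0)\in X_{z_0}$, and $\|f'(z_0)\|_{z_0}\le r^{-1}\sup_{|z-z_0|<r}\|f(z)\|_z$.
\end{enumerate}

\begin{definition}
A \emph{chart} on an open interval $I\subset(0,1)$ is a family of isomorphisms $W(z):E\to X_z$, $\re z\in I$, defined on a fixed Banach space $E$, such that:
\begin{itemize}
\item $\|W(z)\|$ and $\|W(z)^{-1}\|$ are locally bounded;
\item $W(\cdot)e$ is a section for each $e\in E$;
\item $W(z+it)=W(z)V(t)$ for operators $V(t)$ that do not depend on $z$.
\end{itemize}
\end{definition}

By (S1), $V$ is a $C_0$-group. The sections over $I$ are exactly the functions $W(z)e(z)$ with $e$ analytic. Indeed, one implication follows from power series. For the other, (S2) allows us to write a section $f$ as $f=We_0+(z-z_0)f_1$, where $f_1$ is a section. Thus $W^{-1}f$ is continuous for every section $f$, and applying this to $f_1$ shows that it is differentiable.

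\begin{props}\label{pro:chart}
The scale is generated by a group on $I$ if and only if there is a chart on $I$.
\end{props}

\begin{proof}
Given a chart, fix $\theta\in I$ and normalize it so that $E=X_\theta$ and $W(\theta)=\Id$. For $x\in\D$, the functions $W(\theta+z)x$ and $A^{-z}x$ are analytic in $X_0+X_1$ and agree on the imaginary axis, so they are equal. Hence $x=W(s)A^{s-\theta}x$ and $W(s)\D=\D$, which gives Definition \ref{def:gen}.

Conversely, suppose that $V$ generates the scale. Then $A^{-z}:\D\to\D$ extends to an isomorphism $W(\theta+z):X_\theta\to X_{\theta+z}$ with the required bounds and translation rule. It remains to see that $W(\cdot)x$ is a section for $x\in\D$. The Taylor series of $A^{-z}x$ has coefficients in $\D$ and converges in $X_s$, locally uniformly in $z$ and $s$. So it suffices to check that each $y\in X_{s_1}\cap X_{s_2}$ is a constant section on $s_1<\re z<s_2$. Since $K(2^k,y)\le C\min(2^{ks_1},2^{ks_2})$, the fundamental lemma \cite[Lemma 3.3.2]{BL} gives $y=\sum_{k\in\mathbb Z}y_k$, with $y_k\in\Delta$ and
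\[
\|y_k\|_s\le2^{-ks}J(2^k,y_k)\le C'\min\big(2^{k(s_1-s)},2^{k(s_2-s)}\big).
\]
This series converges locally uniformly for $s_1<s<s_2$.
\end{proof}

\subsection{The extensions induced by interpolation}\label{sec:1.3}
The space
\[
dX_\theta=\{(f'(\theta),f(\theta)):f\in\mathcal F\},
\]
with the quotient norm, is an extension of $X_\theta$. The inclusion is $x\mapsto(x,0)$ and the quotient map is $(y,x)\mapsto x$. Its norm is equivalent to $\|y-\Omega_\theta x\|_\theta+\|x\|_\theta$. Here $\Omega_\theta x=f_x'(\theta)$ is the derivation, and $x\mapsto f_x\in\mathcal F$ is a bounded homogeneous selection with $f_x(\theta)=x$. The extension is trivial if and only if there is a linear map $L:X_\theta\to X_0+X_1$ such that $\Omega_\theta-L$ is a bounded map into $X_\theta$ (see \cite{C,CCFG}).

Let $\kappa(\theta)\in[0,\infty]$ be the infimum of the numbers $K$ for which some linear map $L:\Delta\to X_\theta$ satisfies
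\begin{equation}\label{eq:split}
\|F'(\theta)-LF(\theta)\|_\theta\le K\|F\|\qquad(F\in\G).
\end{equation}
We put
\[
M(\theta)=\kappa(\theta)+1/d(\theta).
\]

\begin{lemma}\label{lem:M}
The extension $dX_\theta$ is trivial if and only if $M(\theta)<\infty$. If there is a chart on $I$, then $M$ is locally bounded on $I$.
\end{lemma}

\begin{proof}
By (S2), $\|F'(\theta)-\Omega_\theta F(\theta)\|_\theta\le C\|F\|$ for $F\in\G$. If $\Omega_\theta-L$ is bounded, it follows that $L$ maps $\Delta$ into $X_\theta$ and satisfies \eqref{eq:split}. Conversely, \eqref{eq:split} and (L1) show that $x\mapsto(Lx,x)$ is bounded from $(\Delta,\|\cdot\|_\theta)$ into $dX_\theta$. Its extension to $X_\theta$ is a right inverse of the quotient map.

Given a chart, let $Lx$ be the derivative at $\theta$ of the section $W(\cdot)W(\theta)^{-1}x$. Applying (S2) to $F-W(\cdot)W(\theta)^{-1}F(\theta)$ gives $L\Delta\subset X_\theta$ and \eqref{eq:split}, with $K$ locally bounded in $\theta$.
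\end{proof}

\section{Triviality at one point}\label{sec:2}

We first show that the linear part of a trivial derivation generates a group, and that this group follows the functions of $\G$ to first order along the line $\re z=\theta$.

\begin{props}\label{pro:group}
If $M(\theta)<M<\infty$, there is a $C_0$-group $U$ on $X_\theta$ such that $\|U(t)\|\le e^{M|t|}$ and
\begin{equation}\label{eq:slow}
|\la G(\theta+it),y\ra-\la G(\theta),U(-t)y\ra|\le M|t|e^{M|t|}\|G\|\|y\|_\theta
\end{equation}
for all $t\in\mathbb R$, $y\in X_\theta$ and $G\in\G'$.
\end{props}

\begin{proof}
Take $L$ satisfying \eqref{eq:split} with $K=M-1/d(\theta)$. If $F(\theta)=x$, then $\la G,F\ra'(\theta)=\la G'(\theta),x\ra+\la G(\theta),F'(\theta)\ra$. By \eqref{eq:cauchy} and (L1),
\begin{equation}\label{eq:dualsplit}
|\la G'(\theta),x\ra+\la G(\theta),Lx\ra|\le M\|G\|\|x\|_\theta\qquad(x\in\Delta).
\end{equation}

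Let $x\in\Delta$ have norm one in $X_\theta$, and let $\xi$ be a norming functional for $x$. Choose $G_n\in\G'$ with $G_n(\theta)=\xi$ and $\|G_n\|\to1$. A subsequence of the functions $\la G_n,x\ra$ converges locally uniformly to an analytic function $\varphi$ with $|\varphi(\theta+it)|\le1=\varphi(\theta)$. Thus $\re(i\varphi'(\theta))=0$, and \eqref{eq:dualsplit} gives $|\re\la\xi,iLx\ra|\le M$. So both operators $\pm iL-M$ are dissipative on the dense subspace $\Delta$.

Next let $x\in\Delta$, and take $F\in\G$ with $F(\theta)=x$ and $\|F\|\le2\|x\|_\theta$. For $\lambda>0$ put
\[
F_\lambda(z)=\int_0^\infty e^{-\lambda t}F(z\pm it)\,dt.
\]
Then $F_\lambda\in\G$, $\|F_\lambda\|\le\|F\|/\lambda$ and $\lambda F_\lambda\mp iF_\lambda'=F$. Therefore
\[
\|(\lambda\mp iL)F_\lambda(\theta)-x\|_\theta\le2K\lambda^{-1}\|x\|_\theta,
\]
and $\lambda\mp iL$ has dense range for large $\lambda$. By the Lumer--Phillips theorem \cite[Section II.3]{EN}, the closure of $iL$ generates a group $U$ with $\|U(t)\|\le e^{M|t|}$.

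For $F\in\G$ we have
\[
\frac{d}{dt}\,U(-t)F(\theta+it)=iU(-t)\big(F'(\theta+it)-LF(\theta+it)\big).
\]
Applying \eqref{eq:split} to the translates of $F$, we get
\[
\|U(-t)F(\theta+it)-F(\theta)\|_\theta\le K|t|e^{M|t|}\|F\|.
\]
For $y\in\Delta$, choose $F$ almost extremal with $F(\theta+it)=y$. The last inequality and \eqref{eq:cauchy} give \eqref{eq:slow}. The general case follows by density.
\end{proof}

\section{Triviality at two points}\label{sec:3}

\begin{theorem}\label{thm:two}
There is a universal constant $c>0$ with the following property. If $0<a<b<1$ and $(b-a)\max\{M(a),M(b)\}<c$, then the scale is generated by a group on $(a,b)$, and the spaces $X_s$, $a\le s\le b$, are mutually isomorphic with a universal constant.
\end{theorem}

The proof occupies this section. Fix a finite $M>\max\{M(a),M(b)\}$ and put $\e=M(b-a)/\pi$. We show that the conclusion holds if $\e$ is smaller than a universal constant, and we assume from the start that $\e\le1/4$. The letter $C$ and the symbol $O(\cdot)$ involve only universal constants. The letter $G$ denotes an arbitrary element of the unit ball of $\G'$.

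By an affine change of variable we identify $a<\re z<b$ with
\[
\Sigma=\{|\re z|<\pi/2\}.
\]
We always write $z=s+it$ and $w=s'+it'$, and we put $z_\pm=\pm\pi/2+it$ and $w_\pm=\pm\pi/2+it'$. Let $Y_-=X_a$ and $Y_+=X_b$. In the new variable, \eqref{eq:cauchy} becomes
\begin{equation}\label{eq:A}
|\la G,F\ra'(z)|\le\e\|F\|\qquad(z\in\overline\Sigma,\ F\in\G).
\end{equation}
Proposition \ref{pro:group}, applied to the translates of $G$, gives groups $U_\pm$ on $Y_\pm$ with $\|U_\pm(t)\|\le e^{\e|t|}$ and
\begin{equation}\label{eq:B}
|\la G(w_\pm),y\ra-\la G(z_\pm),U_\pm(t-t')y\ra|\le\e|t-t'|e^{\e|t-t'|}\|y\|.
\end{equation}
Note that $\e|\tau|e^{\e|\tau|}\le C\e e^{|\tau|/2}$.

\subsection{Scalar estimates}
Put
\[
\omega(z)=(\cos s)^{-1/2}e^{|t|/2},\qquad\|v\|_\omega=\sup_{z\in\Sigma}\|v(z)\|/\omega(z),
\]
for scalar or vector valued functions $v$. Let $\varphi$ be analytic on $\Sigma$ with $\|\varphi'\|_\omega<\infty$. Integration along horizontal and vertical segments shows that $\varphi$ is locally $1/2$-H\"older on $\overline\Sigma$, with constants controlled by $\|\varphi'\|_\omega$, and that
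\begin{equation}\label{eq:growth}
|\varphi(z)-\varphi(s_0)|\le Ce^{|t|/2}\|\varphi'\|_\omega\qquad(z\in\overline\Sigma,\ -\pi/2\le s_0\le\pi/2).
\end{equation}

Let $k(z)=-\frac1{2\pi i}\big(e^{z^2}/z\big)'$. With lines oriented upwards, define
\[
Q_\pm\varphi(z)=\pm\int_{\re w=\pm\pi/2}k(w-z)\varphi(w)\,dw.
\]
Then
\begin{equation}\label{eq:Q}
\varphi'=Q_+\varphi+Q_-\varphi,\qquad\|Q_\pm\varphi\|_\omega\le C\|\varphi'\|_\omega.
\end{equation}
The identity is Cauchy's formula. For the estimate, note that $Q_\pm$ vanish on constants and that
\begin{equation}\label{eq:k}
|k(w-z)|\le\frac{Ce^{-(t-t')^2/2}}{|w-z|^2}.
\end{equation}
So \eqref{eq:growth} bounds $Q_+\varphi$ on $s\le0$ and $Q_-\varphi$ on $s\ge0$. The identity then gives the bounds on the other halves of $\Sigma$.

We also use the reproducing kernel of the Bergman space of $\Sigma$ with weight $\cos^2s$, namely
\[
B(z,w)=c_0\,\frac{\cos^2s'}{\cos^4\big((z+\bar w)/2\big)}
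\]
for a suitable constant $c_0$. It is obtained from the usual weighted kernel of the right half-plane through the map $z\mapsto e^{iz}$. We have
\[
\big|\cos\tfrac{z+\bar w}2\big|^2=\cos^2\tfrac{s+s'}2+\sinh^2\tfrac{t-t'}2,\qquad\cos\tfrac{s+s'}2\ge\tfrac12(\cos s+\cos s').
\]
Integrating first in $t'$, with $dA$ denoting area measure, we obtain
\begin{equation}\label{eq:berg}
\int_\Sigma|B(z,w)|e^{|t-t'|/2}\omega(w)\,dA(w)\le Ce^{|t|/2}\int_{-\pi/2}^{\pi/2}\frac{(\cos s')^{3/2}\,ds'}{(\cos s+\cos s')^3}\le C\omega(z).
\end{equation}
The formula
\begin{equation}\label{eq:rep}
\psi(z)=\int_\Sigma B(z,w)\psi(w)\,dA(w)
\end{equation}
holds for every analytic $\psi$ such that $|\psi(z)|e^{-|t|/2}/\omega(z)$ is bounded. To see this, apply it to $e^{\eta z^2}\psi$, which belongs to the Bergman space, and let $\eta\to0$.

\subsection{Linear operators on sections}
Let $\Hh$ be the Banach space of sections $f$ on $\Sigma$ with
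\[
\|f\|_\Hh=\|f(0)\|+\sup_G\|\la G,f\ra'\|_\omega<\infty.
\]
By Lemma \ref{lem:ext}, each $f\in\Hh$ has boundary values in $Y_\pm$, and these are continuous along the boundary lines. By \eqref{eq:growth}, $\|f(z)\|\le Ce^{|t|/2}\|f\|_\Hh$. Also, replacing $f(0)$ by $f(s_0)$, $|s_0|\le\pi/2$, changes the norm by at most a universal factor. Vertical translations are bounded on $\Hh$.

Define continuous functions $D_\pm f:\Sigma\to Y_\pm$ by
\[
D_\pm f(z)=\pm\int_{\re w=\pm\pi/2}k(w-z)\,U_\pm(t-t')f(w)\,dw.
\]
From \eqref{eq:B} and \eqref{eq:k} we get
\begin{equation}\label{eq:D}
|\la G(z_\pm),D_\pm f(z)\ra-Q_\pm\la G,f\ra(z)|\le C\e\,\omega(z)\|f\|_\Hh.
\end{equation}
Indeed, the factor $|t-t'|$ in \eqref{eq:B} reduces the singularity of the integral to $1+\log(1/\cos s)$. Together with \eqref{eq:Q} and \eqref{eq:A}, this gives
\begin{equation}\label{eq:Dnorm}
\|D_\pm f\|_\omega\le C\|f\|_\Hh\quad(f\in\Hh),\qquad\|D_\pm F\|_\omega\le C\e\|F\|\quad(F\in\G).
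\end{equation}
The extra factor $\e$ in the second inequality will produce the contraction in Lemma \ref{lem:contr}.

For a continuous function $v:\Sigma\to Y_-$ with $\|v\|_\omega<\infty$, put
\[
Pv(z)=\int_\Sigma B(z,w)\,U_-(t-t')v(w)\,dA(w).
\]
Let $\mathcal A$ be the space of those $v$ for which $U_-(-t)v(z)$ is analytic. By \eqref{eq:berg} and \eqref{eq:rep}, $P$ is a projection onto $\mathcal A$ with $\|Pv\|_\omega\le C\|v\|_\omega$. By \eqref{eq:B} and \eqref{eq:berg},
\begin{equation}\label{eq:P}
\Big|\la G(z_-),Pv(z)\ra-\int_\Sigma B(z,w)\la G(w_-),v(w)\ra\,dA(w)\Big|\le C\e\,\omega(z)\|v\|_\omega.
\end{equation}
The operators $D_\pm$ and $P$ commute with vertical translations.

\subsection{The boundary value problem}
We would like to add $D_-f$ and $D_+f$, but they take values in different spaces, and no linear identification of these spaces is available yet. The following notion is a substitute for one. Let $0<\gamma<1$ be a small universal constant. It is fixed first, so that the finitely many requirements on $C\gamma$ below hold. Then $\e$ is taken small in terms of $\gamma$.

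\begin{definition}
A \emph{link} is a Banach space $Z$ with operators $p:Z\to Y_-$ and $q:Z\to Y_+$, such that $q$ maps the open unit ball onto the open unit ball and
\begin{equation}\label{eq:link}
|\la G(z_-),pu\ra-\la G(z_+),qu\ra|\le\gamma\|u\|\qquad(u\in Z,\ z\in\Sigma).
\end{equation}
For two links, $\delta(Z_1,Z_2)$ is the least $\delta\ge0$ such that
\[
\|p_1u_1-p_2u_2\|\le\delta(\|u_1\|+\|u_2\|)\quad\text{whenever } q_1u_1=q_2u_2.
\]
\end{definition}

By translation invariance it suffices to check \eqref{eq:link} for $t=0$. It implies that $\|pu\|\le\|qu\|+\gamma\|u\|$ and that $\delta(Z_1,Z_2)\le\gamma$.

Given a link $Z$, let $\mathcal M_Z$ be the Banach space of pairs $(f,u)$, where $f\in\Hh$ and $u:\Sigma\to Z$ is a continuous function with $\|u\|_\omega<\infty$ and $qu=D_+f$. By the Bartle--Graves theorem \cite[Proposition 7.2]{Mi}, $q$ has a continuous right inverse that at most doubles norms. Hence each $f\in\Hh$ belongs to a pair with $\|u\|_\omega\le2\|D_+f\|_\omega$. We call such a function $u$ a \emph{lift} for $f$. Define a bounded linear operator $\Phi_Z:\mathcal M_Z\to\mathcal A$ by
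\[
\Phi_Z(f,u)=P(D_-f+pu).
\]

\begin{lemma}\label{lem:apriori}
For $(f,u)\in\mathcal M_Z$ and $z\in\Sigma$,
\begin{equation}\label{eq:Phi}
|\la G(z_-),\Phi_Z(f,u)(z)\ra-\la G,f\ra'(z)|\le C\big(\e\|f\|_\Hh+\gamma\|u\|_\omega\big)\omega(z).
\end{equation}
Consequently, for $-\pi/2\le s_0\le\pi/2$,
\begin{equation}\label{eq:apriori}
\|f\|_\Hh\le C\big(\|f(s_0)\|+\|\Phi_Z(f,u)\|_\omega+\gamma\|u\|_\omega\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $v=D_-f+pu$ and $m=\e\|f\|_\Hh+\gamma\|u\|_\omega$. By \eqref{eq:link}, \eqref{eq:D} and \eqref{eq:Q},
\[
\la G(w_-),v(w)\ra=\la G,f\ra'(w)+O(m\,\omega(w)).
\]
In particular $\|v\|_\omega\le C(\|f\|_\Hh+m)$. Integrate against $B(z,w)$ and use \eqref{eq:berg}, \eqref{eq:rep} and \eqref{eq:P}. This gives \eqref{eq:Phi}. Taking the supremum over $G$ and $z$, and absorbing the term $C\e\|f\|_\Hh$, we get \eqref{eq:apriori}.
\end{proof}

\begin{lemma}\label{lem:exist}
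Let $-\pi/2\le s_0\le\pi/2$, and let $y$ belong to the space of the scale at $s_0$. There is $(f,u)\in\ker\Phi_Z$ with $f(s_0)=y$ and $\|u\|_\omega\le C\e\|y\|$.
\end{lemma}

\begin{proof}
We first claim that for each $v\in\mathcal A$ there is $(f,u)\in\mathcal M_Z$ with
\[
f(s_0)=0,\qquad\Phi_Z(f,u)=v,\qquad\|f\|_\Hh+\|u\|_\omega\le C\|v\|_\omega.
\]
Suppose that $\|v\|_\omega=1$. By (L1) and continuity, there is a map $w\mapsto F_w\in\G$, constant on each set of a countable Borel partition of $\Sigma$, such that
\[
\|F_w(w_-)-v(w)\|\le\e\,\omega(w),\qquad\|F_w\|\le3\omega(w).
\]
Let $H(z,w)=\int_{s_0}^zB(\zeta,w)\,d\zeta$. Apply \eqref{eq:berg} along the polygonal path through $s_0$, $0$, $it$ and $z$, to obtain
\[
\int_\Sigma|H(z,w)|\,\omega(w)\,dA(w)\le Ce^{|t|/2}.
\]
Hence
\[
f(z)=\int_\Sigma H(z,w)F_w(z)\,dA(w)
\]
defines a section, and
\[
\la G,f\ra'(z)=\int_\Sigma B(z,w)\la G,F_w\ra(z)\,dA(w)+\int_\Sigma H(z,w)\la G,F_w\ra'(z)\,dA(w).
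\]
By \eqref{eq:A}, the second integral is $O(\e\,\omega(z))$, and
\[
\la G,F_w\ra(z)=\la G(w_-),v(w)\ra+O\big(\e e^{|t-t'|/2}\omega(w)\big).
\]
Using \eqref{eq:berg}, \eqref{eq:P} and $Pv=v$, we conclude that
\[
\la G,f\ra'(z)=\la G(z_-),v(z)\ra+O(\e\,\omega(z)).
\]
So $\|f\|_\Hh\le C$, and $f(s_0)=0$. If $u$ is a lift for $f$, then $\|u\|_\omega\le C$, and \eqref{eq:Phi} gives
\[
\|\Phi_Z(f,u)-v\|_\omega\le C(\e+\gamma)\le\tfrac12.
\]
The claim follows by applying the same construction to the remainder and summing a geometric series.

Now let $y\in\Delta$. Take $F\in\G$ with $F(s_0)=y$ and $\|F\|\le2\|y\|$, and let $u_0$ be a lift for $F$. By \eqref{eq:Dnorm}, both $\|u_0\|_\omega$ and $\|\Phi_Z(F,u_0)\|_\omega$ are at most $C\e\|y\|$. Subtract from $(F,u_0)$ the pair that the claim provides for $v=\Phi_Z(F,u_0)$. The result has the required properties. A general $y$ is a sum $\sum y_n$ with $y_n\in\Delta$ and $\sum\|y_n\|\le2\|y\|$, and we add the corresponding pairs.
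\end{proof}

\subsection{From links to an operator}
Given a link $Z$, let $Z^\sharp=\ker\Phi_Z$, with
\[
\|(f,u)\|_\sharp=\max\big\{\|f(\pi/2)\|,\ \e^{-1/2}\|u\|_\omega\big\},
\]
and define
\[
p^\sharp(f,u)=f(-\pi/2),\qquad q^\sharp(f,u)=f(\pi/2).
\]

\begin{lemma}\label{lem:contr}
$Z^\sharp$ is a link, and $\delta(Z_1^\sharp,Z_2^\sharp)\le\frac12\delta(Z_1,Z_2)$ for any two links.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}, $\|f\|_\Hh\le C\|(f,u)\|_\sharp$ on $Z^\sharp$. So $Z^\sharp$ is a Banach space and $p^\sharp$ is bounded. Clearly $\|q^\sharp\|\le1$. Since $C\e\le\e^{1/2}$, Lemma \ref{lem:exist} gives each $y\in Y_+$ a preimage of norm $\|y\|$. By \eqref{eq:growth} and \eqref{eq:Phi},
\[
|\la G,f\ra(-\pi/2)-\la G,f\ra(\pi/2)|\le C(\e+\gamma\e^{1/2})\|(f,u)\|_\sharp\le\gamma\|(f,u)\|_\sharp.
\]
Thus $Z^\sharp$ is a link.

Put $\delta=\delta(Z_1,Z_2)$. Let $(f_j,u_j)\in Z_j^\sharp$, $j=1,2$, with $f_1(\pi/2)=f_2(\pi/2)$. Let $f=f_1-f_2$, and let $u$ be a lift for $f$ with respect to $Z_2$, so that $\|u\|_\omega\le C\|f\|_\Hh$. Since $PD_-f_j=-P(p_ju_j)$, we have
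\[
\Phi_{Z_2}(f,u)=P\big(p_2(u_2+u)-p_1u_1\big).
\]
At each point of $\Sigma$ we have $q_2(u_2+u)=D_+f_1=q_1u_1$. Hence
\[
\|\Phi_{Z_2}(f,u)\|_\omega\le C\delta\big(\|u_1\|_\omega+\|u_2\|_\omega+\|f\|_\Hh\big).
\]
Now apply \eqref{eq:apriori} with $s_0=\pi/2$. As $f(\pi/2)=0$ and $\delta\le\gamma$,
\[
\|f\|_\Hh\le C\delta\big(\|u_1\|_\omega+\|u_2\|_\omega\big)+C\gamma\|f\|_\Hh.
\]
We absorb the last term and obtain
\[
\|f_1(-\pi/2)-f_2(-\pi/2)\|\le C\|f\|_\Hh\le C\e^{1/2}\delta\big(\|(f_1,u_1)\|_\sharp+\|(f_2,u_2)\|_\sharp\big).
\]
This suffices when $C\e^{1/2}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\Gamma$ be the intersection of $\Delta$ with the unit sphere of $Y_+$. For $y\in\Gamma$ choose $F_y\in\G$ with $F_y(\pi/2)=y$ and $\|F_y\|\le2$. On $Z_0=\ell_1(\Gamma)$ define $q_0e_y=y$ and $p_0e_y=F_y(-\pi/2)$. By \eqref{eq:A}, this is a link when $2\pi\e\le\gamma$.

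Put $Z_{n+1}=Z_n^\sharp$. By Lemma \ref{lem:contr}, $\delta(Z_n,Z_{n+1})\le2^{-n}$. Let $y\in Y_+$, and let $u_n\in Z_n$ be a bounded sequence with $q_nu_n=y$. Then $(p_nu_n)$ is a Cauchy sequence. Its limit $Ry$ does not depend on the sequence: if $(\tilde u_n)$ is another one, compare $\tilde u_n$ with $u_{n+1}$. Therefore $R:Y_+\to Y_-$ is \emph{linear}. Taking $\|u_n\|\to\|y\|$ in \eqref{eq:link}, we see that $Z=Y_+$, with $p=R$ and $q=\Id$, is a link.

For this link $u=D_+f$, and $\ker\Phi_Z$ is identified with
\[
E=\{f\in\Hh:\ P(D_-f+RD_+f)=0\}.
\]
This closed subspace of $\Hh$ is invariant under the vertical translations $V(t)f=f(\cdot+it)$. Let $W(z)f=f(z)$. Since $\|u\|_\omega\le C\|f\|_\Hh$ and $\gamma$ is small, \eqref{eq:apriori} gives $\|f\|_\Hh\le C\|f(s)\|$ for $f\in E$ and $|s|\le\pi/2$. By Lemma \ref{lem:exist}, $W(s)$ is onto. So $W(s)$ is an isomorphism from $E$ onto the space of the scale at $s$, with universal bounds. Since $W(z+it)=W(z)V(t)$, we have found a chart. In the original variable it is a chart on $(a,b)$, and Proposition \ref{pro:chart} completes the proof.
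\end{proof}

\section{Scales inducing trivial extensions}\label{sec:4}

It remains to glue charts. We follow the classical scheme of a Cousin problem followed by Runge approximation, as in the theory of analytic vector bundles. The only additional point is to preserve the action of the translations.

Let $W$ be a chart on $I$, with space $E$ and group $V$. An analytic function $\beta$ on a vertical strip, with values in the bounded operators on $E$, is \emph{covariant} for $W$ if
\[
\beta(z+it)=V(-t)\beta(z)V(t).
\]
Such a function grows at most exponentially on vertical lines. We need two remarks.

First, let $\beta$ be covariant over $I$, and let $g$ be an invertible solution of $g'=\beta g$. Then $Wg$ is a chart on $I$. Indeed, $z\mapsto V(t)g(z+it)$ solves the same equation, so it equals $g(z)\tilde V(t)$ for some operator $\tilde V(t)$.

Second, let $W_1$ and $W_2$ be charts on overlapping intervals. Then $g=W_1^{-1}W_2$ is analytic, and $g(z+it)=V_1(-t)g(z)V_2(t)$. Hence $g'g^{-1}$ is covariant for $W_1$, and a function $\alpha$ is covariant for $W_2$ exactly when $g\alpha g^{-1}$ is covariant for $W_1$.

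\begin{lemma}\label{lem:glue}
If there are charts on two overlapping open intervals, there is a chart on their union.
\end{lemma}

\begin{proof}
We may assume that $W_j$ is a chart on $(a_j,b_j)$, with $a_1<a_2<b_1<b_2$. Let $g=W_1^{-1}W_2$, and fix $a_2<s_1<s_2<s_3<s_4<b_1$. For a covariant function $\beta$ and real $\lambda$, put
\[
C_s^\lambda\beta(z)=\frac1{2\pi i}\int_{\re w=s}\frac{e^{(w-z)^2+\lambda(w-z)}}{w-z}\,\beta(w)\,dw.
\]
This function is covariant on each side of the line of integration. By Cauchy's formula, $\beta=C_{s'}^\lambda\beta-C_s^\lambda\beta$ on $s<\re z<s'$.

Let $\beta$ be covariant for $W_1$ over a neighbourhood of $[s_1,s_3]$, and put $N(\beta)=\|\beta(s_1)\|+\|\beta(s_3)\|$. The function $\alpha=-g^{-1}(C_{s_1}^0\beta)g$ is covariant for $W_2$ on $s_1<\re z<b_1$. Its norms at $s_2$ and $s_4$ are at most a fixed multiple of $N(\beta)$. On $s_2<\re z<s_3$ we have
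\[
\beta=C_{s_3}^0\beta-g\,(C_{s_2}^\lambda\alpha)\,g^{-1}+\tilde\beta,\qquad\text{where }\tilde\beta=g\,(C_{s_4}^\lambda\alpha)\,g^{-1}.
\]
The remainder $\tilde\beta$ is covariant for $W_1$ on $a_2<\re z<s_4$. For $\lambda<0$ it satisfies $N(\tilde\beta)\le C'e^{\lambda(s_4-s_3)}N(\beta)$, where $C'$ does not depend on $\lambda$ or $\beta$. Fix $\lambda$ so that $N(\tilde\beta)\le N(\beta)/2$.

Start with $\beta=g'g^{-1}$ and repeat the decomposition with the successive remainders. The resulting series converge locally uniformly, and we obtain
\[
g'g^{-1}=\beta_1-g\beta_2g^{-1}\qquad(s_2<\re z<s_3).
\]
Here $\beta_1$ is covariant for $W_1$ on $\re z<s_3$, and $\beta_2$ is covariant for $W_2$ on $\re z>s_2$.

Fix $z_0\in(s_2,s_3)$, and solve $g_j'=\beta_jg_j$ with $g_1(z_0)=g(z_0)$ and $g_2(z_0)=\Id$. The function $gg_2$ solves the same initial value problem as $g_1$, so $g_1=gg_2$. Thus the charts $W_1g_1$ on $(a_1,s_3)$ and $W_2g_2$ on $(s_2,b_2)$ agree where both are defined.
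\end{proof}

\begin{lemma}\label{lem:exh}
If every point of an open interval $I$ lies in an interval carrying a chart, there is a chart on $I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:glue} and compactness, there are charts $W_n$ on an increasing sequence of intervals $I_n$ with union $I$. Fix $\theta\in I_1$. Choose increasing compact sets $S_n\subset\{\re z\in I_n\}$ whose interiors cover the strip over $I$. We modify the charts one at a time.

Suppose that $W_n$ has been fixed. Let $g=W_{n+1}^{-1}W_n$ and $\beta=g'g^{-1}$. The entire functions
\[
\beta_r(z)=\frac r{i\sqrt\pi}\int_{\re w=\theta}e^{r^2(w-z)^2}\beta(w)\,dw
\]
are covariant for $W_{n+1}$. Moving the line of integration to $\re w=\re z$ shows that $\beta_r\to\beta$ as $r\to\infty$, locally uniformly over $I_n$. Hence the solutions of $g_r'=\beta_rg_r$, $g_r(\theta)=g(\theta)$, converge to $g$ in the same sense. Replacing $W_{n+1}$ by $W_{n+1}g_r$ with $r$ large, we obtain
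\[
\|W_n^{-1}W_{n+1}-\Id\|\le2^{-n-1}\quad\text{on }S_n.
\]
The modified charts and their inverses converge locally uniformly in norm. Since $W_n(z)^{-1}W_n(z+it)$ does not depend on $z$, the limit is a chart on $I$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X_0,X_1)$ be any Banach couple. Let $\mathcal T$ be the set of $\theta\in(0,1)$ for which $dX_\theta$ is trivial, and let $\mathcal O$ be the union of the open intervals on which the scale is generated by a group.

\textit{a)} $\mathcal O\subset\mathcal T$, and $\mathcal T\setminus\mathcal O$ is at most countable.

\textit{b)} On each component of $\mathcal O$ the scale is generated by a single group.

\textit{c)} The scale is generated by a group on an open interval $I$ if and only if $M$ is locally bounded on $I$.
\end{theorem}

\begin{proof}
\textit{a)} The inclusion follows from Proposition \ref{pro:chart} and Lemma \ref{lem:M}. Let $\mathcal T_n=\{\theta:M(\theta)<n\}$, so that $\mathcal T=\bigcup_n\mathcal T_n$. If $\theta_1<\theta_2<\theta_3$ belong to $\mathcal T_n$ and $\theta_3-\theta_1\le c/n$, then $\theta_2\in\mathcal O$ by Theorem \ref{thm:two}. So an interval of length $c/n$ contains at most two points of $\mathcal T_n\setminus\mathcal O$, and this set is finite.

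\textit{b)} This follows from Lemma \ref{lem:exh} and Proposition \ref{pro:chart}.

\textit{c)} If $M$ is locally bounded on $I$, then $I\subset\mathcal O$ by Theorem \ref{thm:two}, and we apply Lemma \ref{lem:exh} and Proposition \ref{pro:chart}. The converse follows from Proposition \ref{pro:chart} and Lemma \ref{lem:M}.
\end{proof}

\section{Examples}\label{sec:5}

\subsection{Isomorphic invariants}
The nontriviality criteria in \cite{C} require the optimal type or cotype of $X_\theta$ to be given by the interpolation formula. Up to a countable set of parameters, any change in the isomorphism class is enough.

\begin{corollary}
Let $I\subset(0,1)$ be an interval such that the spaces $X_\theta$ are not mutually isomorphic on any open subinterval of $I$. Then $dX_\theta$ is nontrivial for all but countably many $\theta\in I$.
\end{corollary}

\begin{proof}
The hypothesis implies that the interior of $I$ does not meet $\mathcal O$.
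\end{proof}

This applies even when all the spaces have the same optimal type and cotype. In the other direction, some spaces have only trivial extensions: for instance $c_0$, by Sobczyk's theorem, and $\ell_1$, by projectivity. If $X_\theta$ is isomorphic to such a space for uncountably many $\theta$, then the scale is generated by a group near all but countably many of these parameters.

\subsection{Fractional domains}
Monniaux \cite{Mo} proved that, on a UMD space, the analytic generator of a $C_0$-group of exponential type less than $\pi$ is a sectorial operator with bounded imaginary powers. Replacing $V(t)$ by $V(rt)$, with $r>0$ small, makes the type as small as we wish. Theorem \ref{thm:main} therefore has the following form for UMD spaces.

\begin{corollary}
Suppose that all the spaces $X_\theta$ are UMD. For all but countably many $\theta\in\mathcal T$ there are $r>0$ and an injective sectorial operator $S$ on $X_\theta$, with bounded imaginary powers, such that for all $s$ near $\theta$ the space $X_s$ is the completion of the domain of $S^{(s-\theta)/r}$ in the norm $\|S^{(s-\theta)/r}x\|_\theta$, up to equivalence of norms.
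\end{corollary}

The operator $S=A^r$ plays the part of the weight in the theorem of \cite{CCFG} on K\"othe spaces.

\subsection{Spaces without the bounded CAP}
In \cite{C}, type is used to twist certain spaces without the compact approximation property. For compact couples, the failure of the bounded version of this property is itself a cause of nontriviality.

\begin{corollary}
Suppose that $X_1$ is compactly embedded in $X_0$. Then $dX_\theta$ is nontrivial for all but countably many of the parameters $\theta$ for which $X_\theta$ fails the bounded compact approximation property.
\end{corollary}

\begin{proof}
We show that $X_\theta$ has this property if $\theta\in\mathcal O$. Let $V$ be a group on $X_\theta$ that generates the scale near $\theta$, and put
\[
T_nx=\frac n{\sqrt\pi}\int_{\mathbb R}e^{-n^2t^2}V(t)x\,dt.
\]
The operators $T_n$ are uniformly bounded and converge strongly to the identity. They take values in $\D$, and each $A^zT_n$ is bounded on $X_\theta$. So $T_n$ maps $X_\theta$ boundedly into $X_s$ for some $s>\theta$. The inclusion $X_s\subset X_\theta$ is compact \cite[Section 3.8]{BL}, and hence each $T_n$ is compact.
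\end{proof}

\section{Final Remarks}

Theorem \ref{thm:main} does not decide the triviality of $dX_\theta$ at one prescribed parameter outside $\mathcal O$, and we do not claim that $\mathcal T\setminus\mathcal O$ is empty. At a point of that set, Proposition \ref{pro:group} still gives a group, but the group follows the scale only in the first order sense of \eqref{eq:slow}.

Vertical translations are used in two ways. They extend triviality from a point to a whole line, and they provide the group. Both uses are particular to couples, and our proof does not cover general interpolation families.

Finally, recall that an extension is singular if its quotient map is strictly singular. Our argument needs linear maps defined on the whole of $X_a$ and $X_b$, whereas two nonsingular extensions may split over unrelated subspaces. This suggests the following

\begin{question}
If $dX_\theta$ is nonsingular for uncountably many $\theta$, is it nonsingular for all $\theta$ in some open interval?
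\end{question}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{CCFG} J. M. F. Castillo, W. H. G. Corr\^ea, V. Ferenczi and M. Gonz\'alez, \emph{On the stability of the differential process generated by complex interpolation}, J. Inst. Math. Jussieu \textbf{21} (2022), 303--334; arXiv:1712.09647.

\bibitem{CFG} J. M. F. Castillo, V. Ferenczi and M. Gonz\'alez, \emph{Singular twisted sums generated by complex interpolation}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4671--4708.

\bibitem{CZ} I. Cior\u{a}nescu and L. Zsid\'o, \emph{Analytic generators for one-parameter groups}, T\^ohoku Math. J. \textbf{28} (1976), 327--362.

\bibitem{C} W. H. G. Corr\^ea, \emph{Type, cotype and twisted sums induced by complex interpolation}, J. Funct. Anal. \textbf{274} (2018), 797--825.

\bibitem{ELP} P. Enflo, J. Lindenstrauss and G. Pisier, \emph{On the ``three space problem''}, Math. Scand. \textbf{36} (1975), 199--210.

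\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{K} N. J. Kalton, \emph{Differentials of complex interpolation processes for K\"othe function spaces}, Trans. Amer. Math. Soc. \textbf{333} (1992), 479--529.

\bibitem{KO} N. J. Kalton and M. I. Ostrovskii, \emph{Distances between Banach spaces}, Forum Math. \textbf{11} (1999), 17--48.

\bibitem{KP} N. J. Kalton and N. T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

\bibitem{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, I, II}, Ann. of Math. \textbf{67} (1958), 328--466.

\bibitem{Mi} E. Michael, \emph{Continuous selections. I}, Ann. of Math. \textbf{63} (1956), 361--382.

\bibitem{Mo} S. Monniaux, \emph{A new approach to the Dore--Venni theorem}, Math. Nachr. \textbf{204} (1999), 163--183.

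\bibitem{R} R. Rochberg, \emph{Function theoretic results for complex interpolation families of Banach spaces}, Trans. Amer. Math. Soc. \textbf{284} (1984), 745--758.

\bibitem{RW} R. Rochberg and G. Weiss, \emph{Derivatives of analytic families of Banach spaces}, Ann. of Math. \textbf{118} (1983), 315--347.

\bibitem{S} J. D. Stafney, \emph{The spectrum of an operator on an interpolation space}, Trans. Amer. Math. Soc. \textbf{144} (1969), 333--349.

\end{thebibliography}

\end{document}
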